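\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bK}{\overline{\mathbf{K}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PU}{\mathrm{PU}}

\title[Complex hyperbolic moduli of surface pairs]{Complex hyperbolic moduli spaces of Calabi--Yau surface pairs and their KSBA compactifications}
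\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the klt Calabi--Yau pairs, formed by a smooth rational surface and a simple normal crossing boundary, whose moduli space is complex hyperbolic of dimension at least ten. Apart from six families of curves in weighted projective planes, all of dimension at most thirteen, their moduli come from weighted points on $\PP^1$. In that case a KSBA compactification agrees with Hassett's space up to finite covers. We deduce that a ball quotient uniformizing a complete family of such pairs by their periods has dimension at most nine. The main tool is a sharp Noether inequality for the number of moduli.
\end{abstract}

\maketitle

\section{Introduction}

Some moduli spaces of surfaces carry a complex hyperbolic structure, and then their Hodge theoretic, GIT and KSBA compactifications can be compared. A model case is Kond\=o's family of K3 surfaces with an automorphism of order four \cite{Kon07}. These surfaces are built from eight points on $\PP^1$, and Moon and Schaffler \cite{MS21} identified their KSBA compactification with a finite quotient of Kirwan's partial desingularization of $(\PP^1)^8/\!/\mathrm{SL}_2$.

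The quotient of such a K3 surface is a Calabi--Yau pair. Calabi--Yau pairs with arbitrary rational coefficients are the two-dimensional analogue of the weighted points of Deligne and Mostow \cite{DM86}. They form a much larger class than quotients of K3 surfaces, with unbounded Betti numbers. It is natural to ask which of them have complex hyperbolic moduli, and how often points on a line are responsible. We answer both questions when there are at least ten moduli.

In this paper a \emph{Calabi--Yau pair} $(X,\Delta)$ is a smooth projective rational surface $X$ with a $\QQ$-divisor $\Delta\sim_\QQ-K_X$ which has coefficients in $(0,1)$ and simple normal crossing support $B$. It has a twisted Hodge structure with Hodge numbers $(1,m,p)$, where
\[
m=h^1(T_X(-\log B)),\qquad p=h^0(2K_X+B).
\]
Here $m$ is the number of moduli. The pair is of \emph{ball type} if $p=0$, in which case the period map is a local isomorphism to the complex $m$-ball. It is of \emph{Deligne--Mostow type} if $X$ has a ruling whose general fiber meets $B$ in three points. Details are in \S\,\ref{sec:pairs}.

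\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a Calabi--Yau pair of ball type with $m\ge10$, not of Deligne--Mostow type. Then there is a birational morphism $X\to\PP(1,a,b)$ taking $\Delta$ to $\frac{d+1}{2d}C$, where $C$ is an irreducible curve of degree $d$, and $m\le m_0$. The possibilities are the following.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
(a,b)&(1,1)&(1,2)&(1,3)&(2,3)&(2,5)&(3,7)\\ \hline
d&5&7&9&11&15&21\\ \hline
m_0&12&12&13&10&11&10\\ \hline
\end{array}
\]
Each column occurs with $m=m_0$. In particular, every pair of ball type with $m\ge14$ is of Deligne--Mostow type.
\end{theorem}

\subsection{KSBA compactifications and lattices}

Call a family of pairs \emph{complete} if its Kodaira--Spencer map is everywhere an isomorphism. In a complete family of Deligne--Mostow type, the general ruling has $m+3$ degenerate fibers $F_j$, with weights $\mu_j\in(0,1)$ of sum $2$. We polarize by $A=B^h+\sum F_j$, where $B^h$ is the horizontal part of $B$. Let $\bK$ be the resulting KSBA compactification. Let $\bP$ be Hassett's moduli space \cite{Has03} of pointed rational curves with weights $(1+\epsilon)\mu_j$, for $0<\epsilon\ll1$.

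\begin{theorem}\label{thm:second}
Consider a complete family of pairs of ball type over $S$.
\begin{enumerate}
\item Suppose that the family is of Deligne--Mostow type. After replacing $S$ by a finite \'etale cover of a dense open subset, the normalizations of $\bK$ and of $\bP$ in $\CC(S)$ are isomorphic.
\item If the monodromy group of the family is discrete in $\PU(1,m)$, then $m\le9$.
\end{enumerate}
\end{theorem}

For equal weights, $\bP$ is Kirwan's partial desingularization \cite{KM11}. So, up to finite covers and the choice of polarization, the description found by Moon and Schaffler holds for \emph{every} complete family of ball type with $m\ge14$.

The bound in (2) is attained by $(\PP^1\times\PP^1,\frac23C)$ with $C$ of class $(3,3)$ \cite{Kon02}. It shows that neither the ten-dimensional ball quotient of cubic threefolds \cite{ACT11} nor Allcock's thirteen-dimensional one \cite{All00} arises from the periods of a complete family of such pairs.

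\subsection{A Noether inequality}

The classification comes from a bound which holds for all values of $p$.

\begin{theorem}\label{thm:noether}
Let $(X,\Delta)$ be a Calabi--Yau pair which is not of Deligne--Mostow type and is not $(\PP^2,\frac12C)$ with $C$ a smooth sextic. Then
\[
m\le5p+13.
\]
Equality occurs for every $p\ge0$.
\end{theorem}

\subsection{Relation to earlier work}

Ball quotients arising from K3 surfaces are surveyed in \cite{DK07}, and their KSBA compactifications are studied in \cite{MS21,GKS21,AEH24}. For K3 surfaces the bound $m\le9$ follows from $b_2=22$, an argument which is not available for general coefficients. For points on a line it is due to Mostow \cite{Mos88}, and we use his theorem.

The closest classification results are those of Yu and Zheng \cite{YZ24a,YZ24b}, who study Calabi--Yau cyclic covers of ball type over products of projective lines and compare them with Deligne--Mostow theory through fibrations. Related constructions are in \cite{Moo16,SXZ13}. Here the surface, the boundary and the coefficients are all allowed to vary. Running the minimal model program for $K_X+\frac12B$ is a classical idea from the Cremona classification of curves, see \cite{MKM82}. Stable limits of fibered Calabi--Yau pairs are studied in greater generality in \cite{IZ26}. We do not classify the pairs of ball type with $m\le9$, and we do not treat pairs of higher dimension.

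\subsection{Structure of the paper}

In \S\,\ref{sec:pairs} we introduce the periods and treat pairs of Deligne--Mostow type. In \S\,\ref{sec:minimal} we compute $m$ on a minimal model and prove Theorem~\ref{thm:noether}. The minimal models with $p=0$ and $m\ge10$ are determined in \S\,\ref{sec:class}, and stable limits are computed in \S\,\ref{sec:stable}. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in \S\,\ref{sec:proof}.

The ground field is $\CC$.

\section{Calabi--Yau pairs and their periods}\label{sec:pairs}

\subsection{Hodge numbers}

Write $\Delta=\sum c_iB_i$ and $U=X\setminus B$. There is a multivalued $2$-form $\omega$ with divisor $-\Delta$. We view it as a form with values in a rank one local system $\LL$ on $U$, which has finite monodromy.

For a reduced curve $C$ on a smooth surface $V$, let $\delta(C)$ be the sum of the delta invariants of its singular points, and put
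\[
\psi(V,C)=9-3K_V^2-2K_V\cdot C-\delta(C).
\]

\begin{lemma}\label{lem:hodge}
The Hodge numbers of $\rH^2(U,\LL)$ are $(1,m,p)$, and $m-p=\psi(X,B)$.
\end{lemma}

\begin{proof}
The local monodromies of $\LL$ are non-trivial. Hence $\rH^*(U,\LL)$ is an eigenspace in the cohomology of a projective cyclic cover of $X$ with quotient singularities, and it satisfies the hard Lefschetz theorem. By \cite[Theorem 3.2]{EV92}, its Hodge pieces are
\[
\rH^{i,j}=\rH^j\big(X,\Omega^i_X(\log B)(-K_X-B)\big).
\]
Thus $\rH^{2,j}=\rH^j(\cO_X)$, $\rH^{1,j}=\rH^j(T_X(-\log B))$ and $\rH^{0,j}=\rH^{2-j}(2K_X+B)^*$. This gives the Hodge numbers.

We have $h^{1,0}=h^{2,1}=0$. Put $q=h^{0,1}=h^{1,2}$. The formulas of Noether and Riemann--Roch give
\begin{align*}
1+m+p-2q&=e(U)=12-K_X^2+(K_X+B)\cdot B-\delta(B),\\
2p-2q&=2+(2K_X+B)\cdot(K_X+B).
\end{align*}
Subtracting proves the last claim.
\end{proof}

A \emph{complete family} is an algebraic family of Calabi--Yau pairs over a smooth irreducible variety $S$ such that $T_sS\to\rH^1(T_{X_s}(-\log B_s))$ is an isomorphism for all $s$. This map is also the derivative of the period of $\omega$. If $p=0$, the Hermitian intersection form has signature $(1,m)$, and the period map is a local isomorphism to the ball. The projective monodromy group lies in $\PU(1,m)$. Replacing $S$ by a finite \'etale cover of a dense open subset replaces this group by a subgroup of finite index. We make such replacements freely.

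\subsection{Pairs of Deligne--Mostow type}

Let $\pi:X\to\PP^1$ be a ruling with general fiber $F$ and $B\cdot F=3$. Then $(2K_X+B)\cdot F<0$, so $p=0$. A fiber is \emph{degenerate} unless it is smooth and meets $B$ transversally in exactly three points. Let $F_1,\dots,F_n$ be the degenerate fibers, lying over $t_1,\dots,t_n$.

Three points on a line have no moduli. So $X$ is birational to $(\widetilde C\times\PP^1)/G$, where $\widetilde C\to\PP^1$ is the Galois cover splitting $B^h$, with group $G\subseteq S_3$. The birational map is an isomorphism away from the $F_j$. The form $\omega$ is the product of a fixed multivalued form on the three-pointed line with
\[
\eta=\prod_j(t-t_j)^{-\mu_j}dt,\qquad\sum_j\mu_j=2,
\]
in a coordinate for which all $t_j$ are finite.

\begin{proposition}\label{prop:DM}
We have $0<\mu_j<1$. Suppose that the general member of a complete family over $S$ is of Deligne--Mostow type. Then, after replacing $S$ as above, $n=m+3$ and the map $S\to\rM_{0,n}$ is \'etale. The monodromy group has finite index in the Deligne--Mostow group $\Gamma_\mu$.
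\end{proposition}

\begin{proof}
By Fubini's theorem, $1-\mu_j$ is the log canonical threshold of $F_j$ with respect to $(X,\Delta)$. Hence $0\le\mu_j<1$. Suppose that $\mu_j=0$. Then $(X,\Delta+F_j)$ is log canonical, so $F_j$ is reduced and has no component in $B$. If $F_j$ is reducible, it contains two $(-1)$-curves. Each has degree $1$ on $\Delta$, hence degree at least $2$ on $B$, contradicting $B\cdot F=3$. If $F_j$ is irreducible, then $\Delta|_{F_j}$ has degree $2$ and coefficients at most $1$. At a point with coefficient $1$ the intersection number with $B$ is at least $2$. So $F_j\cap B$ consists of three points and $F_j$ is not degenerate. Thus $\mu_j>0$.

We may assume that $\pi$ and the $t_j$ are defined over $S$. Let $U^\circ=U\setminus\bigcup F_j$. Over the complement of the $t_j$ we have $R^1\pi_!\LL=R^1\pi_*\LL$, which is the rank one local system of $\eta$, and the other direct images vanish. Since $\mu_j\notin\ZZ$, the composition
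\[
\rH^2_c(U^\circ,\LL)\to\rH^2(U,\LL)\to\rH^2(U^\circ,\LL)
\]
is an isomorphism onto the $(n-2)$-dimensional space of \cite{DM86}. The second map sends $\omega$ to the non-zero class of $\eta$, so its kernel is a subvariation of type $(1,1)$. This kernel is orthogonal to $\omega$ and to all derivatives of $\omega$. These span $\rH^2(U,\LL)$, so the kernel is zero.

Therefore $n-2=m+1$, and the variation is projectively pulled back from $\rM_{0,n}$. The period map is an immersion, so $S\to\rM_{0,n}$ is \'etale. The image of $\pi_1(S)$ then has finite index.
\end{proof}

\section{Minimal models and the Noether inequality}\label{sec:minimal}

Put $D=2K_X+B$, and let $f:X\to Y$ be the result of a $(K_X+\frac12B)$-minimal model program. Push-forwards to $Y$ carry the subscript $Y$. If $Y$ is a Mori fiber space over a curve, then $B\cdot F\le3$ for a general fiber $F$. Since $\Delta\cdot F=2$, equality holds and the pair is of Deligne--Mostow type.

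In this section and the next we assume that $(X,\Delta)$ is not of Deligne--Mostow type. Then either $D_Y$ is nef, or $\rho(Y)=1$ and $-D_Y$ is ample. In both cases $D_Y^2\ge0$.

\subsection{Singularities}

Let $g:X'\to Y$ be the minimal resolution, and let $\widetilde B$ be the strict transform of $B_Y$. The morphism $f$ factors through $g$.

\begin{lemma}\label{lem:sing}
At smooth points of $Y$, the curve $B_Y$ has at worst simple singularities. Over a singular point of $Y$, the exceptional locus is a chain $E_1,\dots,E_j$ of one of the following types.
\begin{itemize}
\item Type $\ta_j$: all $E_i^2=-2$, and $\widetilde B$ meets the chain once, transversally on $E_1$.
\item Type $\tb_j$: $E_1^2=-3$, the other $E_i^2=-2$, and $\widetilde B$ misses the chain.
\end{itemize}
\end{lemma}

\begin{proof}
Log discrepancies do not decrease during the program, and they increase strictly for contracted curves. The pair $(X,\frac12B)$ is canonical. So every exceptional divisor over $(Y,\frac12B_Y)$ has log discrepancy greater than $\frac12$. Over a smooth point these numbers are half-integers, so the pair is canonical there. This means that $B_Y$ has simple singularities.

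Over a singular point the exceptional curves form a tree of smooth rational curves. Write
\[
g^*D_Y=2K_{X'}+\widetilde B+\sum a_iE_i,\qquad0\le a_i<1.
\]
Intersecting with $E_i$ gives
\[
u_i:=2a_i-\sum_{l\text{ adjacent to }i}a_l=(2-a_i)(-E_i^2-2)+\widetilde B\cdot E_i.
\]
Hence each $u_i$ is zero or at least $1$.

Suppose that all $u_i$ vanish. Then the point is Du Val and does not lie on $B_Y$, so the $E_i$ have coefficient zero in $\Delta$. As they are contracted by $f$, their log discrepancies exceed $1$, which is absurd. So $u_k\ge1$ for some $k$.

Suppose that the tree has a branch vertex. Put $z_i=2$ on the path from $k$ to that vertex, $z_i=1$ on two further neighbors of that vertex, and $z_i=0$ elsewhere. Then $2\le\sum z_iu_i\le2a_k<2$, a contradiction.

So the tree is a chain, and $\sum u_i=a_1+a_j<2$. Hence only $u_k$ is non-zero, and $(E_k^2,\widetilde B\cdot E_k)$ is $(-2,1)$ or $(-3,0)$. Finally, $a_k=u_k\,k(j+1-k)/(j+1)<1$ forces $k\in\{1,j\}$.
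\end{proof}

All $g$-exceptional curves have positive coefficient in $\Delta$. So the push-forward $B'$ of $B$ to $X'$ is the union of $\widetilde B$ and these curves. Put $D'=2K_{X'}+B'$. Then $D'=g^*D_Y+\sum_yN_y$, where $y$ runs over the singular points and $N_y$ is given in Table~\ref{tbl:local}. There $r_y$ is the order of the local class group. The table also defines two numbers $v_y$ and $w_y$.

\begin{table}[ht]
\caption{Local invariants of the singular points.}\label{tbl:local}
\renewcommand{\arraystretch}{1.6}
$\begin{array}{|c|c|c|c|c|c|}
\hline
\text{type}&r_y&N_y&-N_y^2&v_y&w_y\\ \hline\hline
\ta_j&j+1&\sum\frac{i}{j+1}E_i&\frac{j}{j+1}&j&\frac{2j^2}{j+1}\\ \hline
\tb_j&2j+1&\sum\frac{2i-1}{2j+1}E_i&\frac{2j-1}{2j+1}&\frac{2j^2}{2j+1}&\frac{(2j-1)^2}{2j+1}\\ \hline
\end{array}$
\end{table}

In both cases $N_y\cdot(K_{X'}+B')=-(1-1/r_y)$. The formulas of Noether and Riemann--Roch on $X'$ become
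\begin{align}
K_Y^2&=10-\rho(Y)-\sum v_y,\label{eq:K2}\\
2\chi(D')-2&=D_Y\cdot(K_Y+B_Y)-\sum(1-1/r_y).\label{eq:RR}
\end{align}

\subsection{The number of moduli}

Define
\[
\Phi=\rho(Y)+2D_Y^2+\sum w_y.
\]
Factor $X\to X'$ into blow-ups of points. At each stage the \emph{boundary} is the push-forward of $B$. Let $\tau$ be the number of blow-ups whose center is a triple point of the boundary and whose exceptional curve belongs to the next boundary.

\begin{proposition}\label{prop:formula}
The number $\Phi$ is a positive integer, $\chi(D')\le p$, and
\[
m=p+4\chi(D')+15-\Phi-\delta(\widetilde B)-\tau.
\]
\end{proposition}

\begin{proof}
Let $k$ be the multiplicity of the boundary at the center of one of the blow-ups. The blow-up is crepant and $\Delta$ is effective, so $k\ge2$. Reduced total transforms of simple singularities are simple \cite[II.8]{BHPV04}, so $k\le3$.

Passing to the strict transform changes $\psi$ by $3-2k+\binom k2=0$. Adding the exceptional curve changes it by a further $2-k$. So Lemma~\ref{lem:hodge} gives $m-p=\psi(X',B')-\tau$.

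Using Riemann--Roch and $K_{X'}^2=10-\rho(X')$, we obtain
\[
\psi(X',B')=4\chi(D')+15-\rho(X')-2D'^2-\delta(B').
\]
A chain of length $j$ adds $j$ to the Picard number. It contains $j$ nodes of $B'$ in type $\ta_j$ and $j-1$ nodes in type $\tb_j$. Hence
\[
\rho(X')+2D'^2+\delta(B')=\Phi+\delta(\widetilde B).
\]
This proves the formula and the integrality of $\Phi$. Positivity follows from $D_Y^2\ge0$.

Both $D-f^*D_Y$ and $D'-g^*D_Y$ are effective and exceptional, so $h^0(D')=p$. The divisor $K_{X'}+B'$ is $\QQ$-linearly equivalent to a non-zero effective divisor, so $h^2(D')=0$. Thus $\chi(D')\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noether}]
If $\Phi\ge2$, the inequality follows from Proposition~\ref{prop:formula}. If $\Phi=1$, then $Y=\PP^2$ and $B_Y$ is a sextic, so $p=1$ and $m\le19-\delta(B_Y)$. The inequality can fail only when $B_Y$ is smooth, and then $X=Y$.

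For sharpness let $n\ge3$. On $\mathbb F_n$, let $\sigma$ be the negative section and $C\in|3\sigma+3nF|$ a smooth curve. The boundary $\frac{n-2}{n}\sigma+\frac{n+2}{3n}C$ gives $D\sim(n-4)F$. Hence $p=n-3$, and $m=5n-2$ by Lemma~\ref{lem:hodge}. This pair is not of Deligne--Mostow type: for $n\ge4$ we have $p>0$, and for $n=3$ both coefficients are less than $\frac23$.
\end{proof}

\section{Explicit determination of the minimal models}\label{sec:class}

Now assume in addition that $p=0$ and $m\ge10$, and write $\rho=\rho(Y)$. Since $\Phi=1$ implies $p=1$, we have $\Phi\ge2$. Proposition~\ref{prop:formula} then gives $\chi(D')=0$ and
\begin{equation}\label{eq:budget}
\Phi+\delta(\widetilde B)+\tau=15-m\le5.
\end{equation}
By \eqref{eq:RR},
\begin{equation}\label{eq:sigma}
D_Y\cdot(K_Y+B_Y)=\Sigma,\qquad\text{where }\Sigma=\sum(1-1/r_y)-2.
\end{equation}
Since $\sum w_y\le4$, only five types of singular points can occur.
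\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{type}&\tb_1&\ta_1&\tb_2&\ta_2&\tb_3\\ \hline
r&3&2&5&3&7\\ \hline
v&2/3&1&8/5&2&18/7\\ \hline
w&1/3&1&9/5&8/3&25/7\\ \hline
\end{array}
\]

\subsection{The class group}

\begin{lemma}\label{lem:torsion}
The group $\Cl(Y)$ is torsion free. For each prime $\ell$, at most $\rho$ singular points have $r_y=\ell$.
\end{lemma}

\begin{proof}
Let $k\le12$ be the number of points of type $\tb_1$. The other types have $v\le w$, so \eqref{eq:K2} and \eqref{eq:budget} give
\begin{equation}\label{eq:positive}
K_Y^2\ge5-k/3\ge1.
\end{equation}
In particular $-K_Y\sim_\QQ\Delta_Y\ne0$.

A class of prime order $\ell$ defines a connected cyclic cover $\widetilde Y\to Y$ of degree $\ell$, \'etale over the smooth locus. Each $r_y$ is prime. So over $y$ there are either $\ell$ copies of the singularity, or one smooth point, and in the latter case $r_y=\ell$.

The surface $\widetilde Y$ is birationally ruled, say with irregularity $q$. It satisfies \eqref{eq:K2} with $10-8q$ in place of $10$. As $K_{\widetilde Y}^2=\ell K_Y^2\ge2$, we get $q=0$. If $\beta$ points of type $\tb_1$ are branch points, then
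\[
\ell(5-k/3)\le K_{\widetilde Y}^2\le10-\rho-\tfrac23\ell(k-\beta).
\]
For $\beta=0$ this gives $5\ell\le9$, which is impossible. Otherwise $\ell=3$, and it gives $k+\rho+5\le2\beta$. But $\beta\le k$. Also, a generator of the Galois group has trace at most $\rho$ on $\rH^2(\widetilde Y,\QQ)$, so $\beta\le\rho+2$ by the Lefschetz fixed point formula. This is a contradiction.

Thus the $g$-exceptional curves span a primitive sublattice of the unimodular lattice $\Pic(X')$. Its orthogonal complement $\Pic(Y)$ has rank $\rho$ and dual lattice $\Cl(Y)$. The two lattices have the same discriminant group $\bigoplus_y\ZZ/r_y$, which is therefore generated by $\rho$ elements.
\end{proof}

\subsection{The nef case}

\begin{lemma}
The divisor $D_Y$ is not nef.
\end{lemma}

\begin{proof}
Suppose that it is. Since $K_Y+B_Y\sim_\QQ D_Y+\Delta_Y$, equation \eqref{eq:sigma} gives $0\le D_Y^2\le\Sigma$. Since $D'^2$ is an integer, $D_Y^2\equiv-\sum N_y^2$ modulo $\ZZ$.

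The condition $\Sigma\ge0$ requires at least three singular points. We combine this with $\rho+\sum w_y\le5$ and Lemma~\ref{lem:torsion}. Types $\ta_2$ and $\tb_3$ are excluded. A point of type $\tb_2$ can be accompanied only by $2\tb_1$ or by $\tb_1+\ta_1$, and the latter gives $\Sigma<0$. A configuration $k\tb_1+l\ta_1$ must satisfy $4k+3l\ge12$ and $\max(k,l)+k/3+l\le5$. Four cases remain.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{singularities}&3\tb_1&3\tb_1+\ta_1&2\tb_1+2\ta_1&2\tb_1+\tb_2\\ \hline
\Sigma&0&1/2&1/3&2/15\\ \hline
D_Y^2\bmod\ZZ&0&1/2&2/3&4/15\\ \hline
\end{array}
\]
The last two contradict $0\le D_Y^2\le\Sigma$. In the second, $\rho\ge3$ and $\Phi\ge6$. In the first, $D_Y^2=D_Y\cdot K_Y=0$. By \eqref{eq:positive} and the Hodge index theorem, $D_Y$ is numerically trivial. Then $D'$ is one third of the sum of the three exceptional curves, contrary to primitivity.
\end{proof}

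\subsection{Picard number one}

\begin{proposition}\label{prop:planes}
We have $Y\cong\PP(1,a,b)$, and $B_Y$ is irreducible of degree $d$, where $(a,b,d)$ is a column of the table in Theorem~\ref{thm:main}. Moreover, $15-\Phi=m_0$.
\end{proposition}

\begin{proof}
\textbf{The singularities.} Now $\rho=1$ and $-D_Y$ is ample, so $\sum w_y<4$. By Lemma~\ref{lem:torsion} the $r_y$ are distinct. Also $\Cl(Y)=\ZZ H$, with $H$ ample and $H^2=1/R$, where $R=\prod r_y$. Write $-K_Y=sH$. Then $RK_Y^2=s^2$. We list all configurations with the value of $RK_Y^2$ given by \eqref{eq:K2}.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\emptyset&\ta_1&\tb_1&\ta_1+\ta_2&\ta_1+\tb_2&\tb_1+\tb_3\\
9&16&25&36&64&121\\ \hline
\ta_2&\tb_2&\tb_3&\ta_1+\tb_1&\tb_1+\tb_2&\ta_1+\tb_1+\tb_2\\
21&37&45&44&101&172\\ \hline
\end{array}
\]
Only the first six values are squares. These configurations are, in order, those of the six planes $\PP(1,a,b)$, with $R=ab$ and $s=1+a+b$.

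\textbf{The surface.} If $Y$ is smooth, it is $\PP^2$. Assume that it is singular. The class $H$ generates each local class group. At a point of type $\tb_j$ its local class is determined by $sH=-K_Y$, because $s$ is prime to $r_y$. At a point of type $\ta_1$ or $\ta_2$ the generator is unique up to symmetry. By Riemann--Roch and Kawamata--Viehweg vanishing, $\bigoplus_i\rH^0(iH)$ therefore has the Hilbert series of the polynomial ring with weights $1,a,b$.

Choose $x\ne0$ of degree $1$, then $y\notin\CC[x]$ of degree $a$, and then $z\notin\CC[x,y]$ of degree $b$. The divisor of $x$ is prime and is not a component of the divisor of $y$. Since $h^0(iH)=1$ for $0\le i<a$, the pencil $y/x^a$ is not composite. So $\CC(y/x^a)$ is algebraically closed in $\CC(Y)$.

If $z/x^b$ belonged to this field, it would be a polynomial in $y/x^a$ of degree at most $b/a$, because its only pole is along $x=0$. This is excluded by the choice of $z$. So $x,y,z$ are algebraically independent. By the Hilbert series they generate the ring, and $Y\cong\PP(1,a,b)$.

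\textbf{The curve.} If $B_Y\sim dH$, then \eqref{eq:sigma} reads $(2s-d)(d-s)=s-1$. So $d=s+1$ or $d=2s-1$. In the first case $D_Y^2=(a+b)^2/ab\ge4$, contrary to \eqref{eq:budget}. Thus $d=2s-1$ and $D_Y^2=1/ab$. The six values of $\Phi$ are $3,3,2,5,4,5$, so $15-\Phi=m_0$.

Suppose that $B_Y$ splits into curves of degrees $d_1$ and $d_2$. By Lemma~\ref{lem:sing} they meet only at smooth points of $Y$. Hence
\[
m_0-10\ge\delta(\widetilde B)\ge\frac{d_1d_2}{ab}\ge\frac2a+\frac2b.
\]
This fails unless $(a,b)=(1,3)$. In that case both curves avoid the vertex, so their degrees are $3$ and $6$. Then $d_1d_2/ab=6$, and it fails again.
\end{proof}

\section{Stable replacements in Deligne--Mostow type}\label{sec:stable}

Let $S\to\rM_{0,n}$ be as in Proposition~\ref{prop:DM}. The complement of $A=B^h+\sum F_j$ is affine, so $A$ is big. For $0<\epsilon\ll1$, the log canonical model of $(X,\Delta+\epsilon A)$ is a stable pair. After shrinking $S$, these models define a map to the KSBA moduli space. Let $\bK$ be the closure of its image.

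By \cite{KX20}, for small $\epsilon$ the space $\bK$ is projective and independent of $\epsilon$. It parametrizes stable pairs $(X_0,\Delta_0+\epsilon A_0)$ with $K_{X_0}+\Delta_0\sim_\QQ0$.

A point of $\bP$ is a pointed curve $C_0$ which is either a line, or two lines each carrying total $\mu$-weight $1$. Coinciding points have total $\mu$-weight less than $1$. In particular, each component has at least two distinct marked points.

\begin{lemma}\label{lem:limit}
Consider a punctured curve in $S$, with limits $C_0$ in $\bP$ and $(X_0,\Delta_0+\epsilon A_0)$ in $\bK$. Then
\[
X_0\setminus A_0\cong\big(\widetilde C_0^\circ\times(\PP^1\setminus\{0,1,\infty\})\big)/G.
\]
Here $G\subseteq S_3$, and $\widetilde C_0^\circ$ is a nodal $G$-cover of the unmarked part of $C_0$, \'etale away from the node. On each component, the form with poles along $\Delta_0$ and the double curve is the product of the forms on the two factors.
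\end{lemma}

\begin{proof}
After a base change, we have a family of weighted curves $\cC\to T\ni0$ with sections $s_j$ and central fiber $C_0$. The pair $(\cC,C_0+\sum\mu_js_j)$ is log canonical, with trivial log canonical class over $T$. Its log canonical centers are the components and the node of $C_0$.

Let $\widetilde\cC\to\cC$ be the normalization in the splitting field of $B^h$. After a further base change, it is \'etale away from the sections and the node. Put $\cZ=(\widetilde\cC\times\PP^1)/G$. The product form defines a crepant sub-boundary on $\cZ$. This sub-pair is log canonical, and its log canonical centers are the preimages of those on $\cC$.

Let $P\subset C_0$ be the set of marked points. The given family over $T\setminus0$ and the restriction of $\cZ$ to $\cC\setminus\bigcup s_j$ agree on their overlap. They glue to a pair over $\cC\setminus P$, with effective boundary and with normal crossings away from the node.

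Extend this pair projectively over $P$ by a log resolution, and give all new divisors coefficient $1$. No log canonical center lies over $P$. So over $\cC$ the log canonical class is equivalent to an effective divisor supported exactly on the new divisors. These map to points of the surface $\cC$. By \cite[Theorem 1.8]{Bir12}, a relative minimal model program contracts such a very exceptional divisor. We run it away from the node, and it changes nothing over $\cC\setminus P$.

We obtain a $\QQ$-factorial model $\cX\to\cC$ such that $(\cX,\Delta+\cX_0)$ is log canonical and crepant to the sub-pair on $\cZ$. It is projective, since the fibers over $\cC\setminus\bigcup s_j$ are irreducible curves. The closure of $A$ contains no log canonical center. Hence the stable family is the relative $\mathrm{Proj}$ of the section ring of $A$. The complement of $A$ in $\cX$ is the same as in $\cZ$, and it is affine over $T$. It is therefore also the complement of $A$ in the stable family. Restricting to $0$ proves the lemma.
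\end{proof}

\begin{lemma}\label{lem:countable}
In Lemma~\ref{lem:limit}, each of the two limits determines the other up to countably many possibilities.
\end{lemma}

\begin{proof}
Put $W=X_0\setminus A_0$, and suppose that $W$ is given. Each component of $C_0$ has two distinct marked points. So its coordinate can be chosen to be an invertible function on the corresponding normalized component of $W$. There are countably many such functions up to scalars. The marked points are the values omitted by the function, and the node is the image of the double curve.

Conversely, $C_0$ determines $W$ and its form up to finitely many choices. The normalization of $X_0$ is obtained from that of $W$ by adding curves with log discrepancy at most $1$. Take a normal crossing compactification of a resolution of a component of $W$. The only possible divisor with log discrepancy $0$ is the double curve. A non-toroidal divisor centered at a general point of a toroidal divisor $E$ has log discrepancy at least $1$ more than that of $E$. Hence the added curves, having no center on $W$, are toroidal. There are countably many such divisors.

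The divisors $\Delta_0$ and $A_0$ are rational combinations of the added curves. Finally, $A_0$ contains no component of the double curve, so $W$ determines the gluing \cite[Proposition 5.3]{Kol13}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:planes} and \eqref{eq:budget} give the morphism and the bound. The coefficient of $C=B_Y$ is $s/d=(d+1)/2d$.

Conversely, a general curve of degree $d$ in $\PP(1,a,b)$ is quasi-smooth. It passes through the points of type $\ta_j$ as in Lemma~\ref{lem:sing}, and it avoids those of type $\tb_j$. The minimal resolution is then a Calabi--Yau pair with $p=0$. The computation in Proposition~\ref{prop:formula} gives $m=m_0$. All coefficients are less than $\frac23$, so the pair is not of Deligne--Mostow type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
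(1) Let $Z$ be the closure of the image of $S$ in $\bK\times\bP$. Every point of $Z$ is the limit of a punctured curve in $S$. By Lemma~\ref{lem:countable}, both projections of $Z$ have countable fibers. They are proper, hence finite. So the normalizations of $\bK$ and of $\bP$ in $\CC(S)$ both equal that of $Z$.

(2) Suppose that $m\ge10$. If the family is of Deligne--Mostow type and has discrete monodromy, then $\Gamma_\mu$ is discrete by Proposition~\ref{prop:DM}. For $m>3$, Mostow \cite{Mos88} proved that this forces the following condition: whenever $\mu_i+\mu_j<1$ with $i\ne j$, the number $(1-\mu_i-\mu_j)^{-1}$ lies in $\ZZ$, or in $\frac12\ZZ$ if $\mu_i=\mu_j$. It follows that $\mu_i+\mu_j\ge\frac13$ for all $i\ne j$. Since the weights add up to $2$, we get $m+3\le12$, a contradiction.

Otherwise some member is one of the pairs of Theorem~\ref{thm:main}, and Lemma~\ref{lem:nondiscrete} below applies.
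\end{proof}

\begin{lemma}\label{lem:nondiscrete}
A complete family containing a pair as in Theorem~\ref{thm:main} has non-discrete monodromy.
\end{lemma}

\begin{proof}
\textbf{Singularities of $C$.} Put $c=(d+1)/2d$. By \eqref{eq:budget}, we have $\delta(\widetilde B)+\tau\le m_0-10\le3$. Since $c>\frac12$, a singularity other than a node or an ordinary cusp contributes at least $2$ to $\delta$ and at least $1$ to $\tau$. So it can occur only for $d=9$, as a single point of type $A_3$ or $A_4$.

Resolving a cusp produces the coefficient $3c-2<0$. For $d=9$, resolving an $A_4$ produces the coefficient $5c-3<0$. Both are excluded because $\Delta$ is effective. Hence $C$ has at most $m_0-10$ nodes, or $d=9$ and $C$ has one tacnode.

\textbf{The equisingular stratum.} Let $V\subset|dH|$ be the set of irreducible curves with the same singularities as $C$, behaving as in Lemma~\ref{lem:sing} at the singular points of $Y$. We claim that $V$ is irreducible. It suffices to show that $\mathrm{Aut}^0(Y)$ is transitive on the possible positions of the nodes, or of the tacnode and its tangent. Indeed, for a fixed position the conditions are linear.

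On $\PP^2$ there are at most two nodes. On $\PP(1,1,2)$ and $\PP(1,1,3)$, a line of the ruling meets $C$ with degree less than $4$. So the nodes, at most three in number, lie on distinct lines, and a tacnode is not tangent to a line. On $\PP(1,2,5)$ there is at most one node. It lies in the affine plane $x\ne0$, since $C\cdot H<2$. Transitivity is clear in each case, and in the remaining two cases there are no nodes.

The surface $X$ is obtained from $X'$ by blowing up singular points of the boundary. So $(X,\Delta)$ extends to a family over a connected finite \'etale cover $V'$ of $V$. By completeness, some component of the scheme of isomorphisms between this family and the given one dominates $V'$. Thus a finite index subgroup of the monodromy group of $V'$ is conjugate into the given monodromy group. It is enough to show that the monodromy of $V'$ is not discrete.

\textbf{A further degeneration.} Put $k=3$ if $d=5$, and $k=2$ otherwise. We find a curve with the singularities of $C$ and one more point of type $A_k$.

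For $d=7,9,11,15,21$, let $\nu=6,8,2,4,2$ respectively. In the chart $x=1$, take a general combination of the monomials $y^iz^j$ with
\[
ai+bj\le d,\qquad\frac{i}{\nu+1}+\frac j2\ge1.
\]
For $d=5$, let $\nu=7$ and take $(z-y^2)^2l_1+z^4l_2$ with general $l_1,l_2$ of degree one.

In each case we get a curve with an $A_\nu$ point at the origin. By Bertini's theorem and inspection at the singular points of $Y$, it is quasi-smooth elsewhere. The forms of degree $d$ surject onto the Tjurina algebra $\CC[y]/(y^\nu)$, so $|dH|$ induces a versal deformation of this point. The Dynkin diagram $A_\nu$ contains, as an induced subdiagram, the disjoint union of $A_k$ and the diagrams of the singularities of $C$.

Hence the required curve exists. By openness of versality, its $A_k$ point can be deformed versally while the other singularities are kept. The smoothings lie in $V$. This gives a homomorphism from the braid group on $k+1$ strands to $\pi_1(V)$, whose monodromy is supported in the Milnor ball.

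\textbf{The local monodromy.} Let $Q$ be the twisted vanishing homology in this ball. It is a $k$-dimensional eigenspace in the Milnor homology of $w^d=z^2+y^{k+1}$. By the Thom--Sebastiani theorem, it is the space attached to $k+1$ points on the affine line with equal weights $c-\frac12=\frac1{2d}$. So it is the reduced Burau representation with parameter $e^{\pm\pi i/d}$. Since $k+1<2d$, this representation is irreducible and its intersection form is definite. The standard generators act as complex reflections of order $d$, and adjacent ones do not commute; see \cite{McM13}.

The image of the braid group in $\mathrm U(Q)$ is infinite. For $k=2$, no finite subgroup of $\mathrm{SO}(3)$ contains two non-commuting rotations of order $d\ge7$. For $k=3$, no finite irreducible reflection group of rank three contains two non-commuting reflections of order five \cite{ST54}.

Since the form on $Q$ is non-degenerate, the twisted homology of $U$ splits as $Q\oplus Q^\perp$. The local monodromy is trivial on $Q^\perp\ne0$. The braids which lift to $V'$ form a subgroup of finite index, so they generate an infinite, relatively compact subgroup of $\PU(1,m)$. Such a subgroup is not discrete.
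\end{proof}

\end{document}
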